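\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\del}{\partial}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of Lisca's theorem on sums of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lisca's classification of the connected sums of lens spaces which
smoothly bound rational homology balls. The lattice argument is self--contained and includes
the case of a single lens space.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Casson asked which rational homology $3$--spheres bound rational homology
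$4$--balls~\cite[Problem~4.5]{Ki}. Lisca answered the question for lens spaces in~\cite{Li1}
and for their connected sums in~\cite{Li2}. The purpose of this paper is to give a simpler proof
of the second result, which contains the first.

For coprime $p>q>0$, let $L(p,q)$ be the result of $-p/q$ surgery on the unknot, and define
$p>q'>0$ by $qq'\equiv 1\pmod p$. Thus $L(p,q')=L(p,q)$ and $L(p,p-q)=-L(p,q)$. Set
\[
\FF_n:=\Big\{\frac{m^2n}{mnk+1}\ \Big|\ m>k>0,\ (m,k)=1\Big\},\quad n\geq 1.
\]
Let $\RR$ be the set of fractions $p/q>1$ such that $p=m^2$ and one of $q$, $p-q$, $q'$, $p-q'$
has the form
\begin{enumerate}
\item[(a)] $mk\pm1$, with $m>k>0$ and $(m,k)\in\{1,2\}$; or
\item[(b)] $d(m\pm1)$, with $d>1$ a divisor of $2m\mp1$; or
\item[(c)] $d(m\pm1)$, with $d>1$ an odd divisor of $m\pm1$.
\end{enumerate}
Type (a) occurs exactly when $p/q$ or $p/(p-q)$ lies in $\FF_1\cup\FF_4$. The case $(m,k)=2$ was
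inadvertently left out of the description of $\RR$ printed in~\cite{Li1,Li2};
see~\cite[\S1.1]{BBL}. Once it is included, $\RR$ has its intended meaning: it is the set of
$p/q$ for which $L(p,q)$ bounds a rational homology ball.

\begin{thm}[Lisca]\label{t:main}
An oriented connected sum of lens spaces smoothly bounds a rational homology ball if and only if
it is a connected sum of manifolds each of which appears, up to orientation, in the following list:
\begin{enumerate}
\item $L(p,q)$, with $p/q\in\RR$;
\item $L(p,q)\# L(p,p-q)$, with $p/q>1$;
\item $L(p_1,q_1)\# L(p_2,q_2)$, with $p_1/q_1,\,p_2/q_2\in\FF_2$;
\item $L(p,q)\# L(n,n-1)$, with $p/q\in\FF_n$, $n\geq2$;
\item $L(p_1,q_1)\# L(p_2,p_2-q_2)$, with $p_1/q_1,\,p_2/q_2\in\FF_n$, $n\geq 2$.
\end{enumerate}
\end{thm}

As in~\cite{Li1,Li2}, Donaldson's theorem turns the ``only if'' part into a question about
certain sets of $N$ vectors in $\Z^N$. Lisca works with irreducible sets and shrinks them by
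contractions. A contraction can destroy irreducibility or create ``bad components'', and much
of~\cite[\S\S3--6]{Li1} and~\cite[\S\S4--5]{Li2} is spent controlling these phenomena along
sequences of contractions. Later work, such as~\cite{ACP,Le}, builds on that analysis, and we
know of no other proof.

We work instead with \emph{minimal} sets, those in which no proper nonempty subset spans a
coordinate subspace. In matrix language this is the classical notion of full indecomposability.
The point is that the orthogonal projection of an integer vector to a coordinate subspace is
again an integer vector. This shows at once that a contraction can fail to be minimal in only one
way (Lemma~\ref{l:contr}), and the fact needed for connected sums then follows from one short
induction (Proposition~\ref{p:key}). The same tools handle a single lens space.

The use of both orientations, the quantity $I(S)$, the contraction move and the strings found in
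Section~\ref{s:conn} all come from~\cite{Li1}. The cobordism in Lemma~\ref{l:F} is a form of
Lecuona's cancellation of complementary legs~\cite{Le}. Variants of Lemma~\ref{l:dual} appear
in~\cite{Li2,ACP}, and projections onto chains are used in a similar way by Issa and
McCoy~\cite{IM}. The sums in Proposition~\ref{p:reduced} are modelled on the reduced sums
of~\cite{ACP}.

No lattice result of these papers is assumed. Besides standard facts on continued fractions and
surgery, we quote two results. The first is Donaldson's theorem~\cite{Do}: a definite
intersection form of a smooth, closed, oriented $4$--manifold is diagonalizable over $\Z$. The
second, needed only for the ``if'' part and quoted in~\cite{Li2} as well, is the explicit
construction of rational balls bounded by the lens spaces of types (b) and (c).

Section~\ref{s:first} proves the ``if'' part of Theorem~\ref{t:main}. Section~\ref{s:alg} treats
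minimal sets, and Section~\ref{s:conn} the connected ones. Section~\ref{s:second} deduces the
``only if'' part.

\section{Proof of Theorem~\ref{t:main}: first half}\label{s:first}

\begin{prop}\label{p:first}
The manifolds (1)--(5) of Theorem~\ref{t:main} smoothly bound rational homology balls.
\end{prop}

We begin by fixing notation. Every fraction $p/q>1$ has a unique expansion
\[
\frac pq=[a_1,\ldots,a_k]:=a_1-\frac1{[a_2,\ldots,a_k]},\quad a_i\geq2,
\]
and we call $(a_1,\ldots,a_k)$ its {\bf string}. Here $p$ is the determinant of the tridiagonal
matrix with diagonal $(a_1,\ldots,a_k)$ and adjacent entries $\pm1$, and $q$ is the corresponding
determinant for $(a_2,\ldots,a_k)$. The reversed string belongs to $p/q'$. We write $2^{[r]}$ for
$r$ consecutive $2$'s.

The strings of $p/q$ and $p/(p-q)$ are {\bf dual}. Reversing both strings preserves duality. By
Riemenschneider's rule~\cite{Ri}, the pairs of dual strings are, up to order, exactly those
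generated from the pair $(2),(2)$ by applying, in either order of the two strings, the move
\begin{equation}\label{e:move}
(\alpha_1,\ldots,\alpha_r),\ (\beta_1,\ldots,\beta_s)\ \longmapsto\
(2,\alpha_1,\ldots,\alpha_r),\ (\beta_1+1,\beta_2,\ldots,\beta_s).
\end{equation}
In particular $(n)$ is dual to $(2^{[n-1]})$, the string $(r+2,s+2)$ is dual to
$(2^{[r]},3,2^{[s]})$, and any two dual strings satisfy
\begin{equation}\label{e:sum}
\sum_i(\alpha_i-3)+\sum_j(\beta_j-3)=-2.
\end{equation}

\begin{lem}\label{l:F}
Let $n\geq1$. Then $p/q\in\FF_n$ if and only if its string is
\[
(\alpha_r,\ldots,\alpha_1,n+1,\beta_1,\ldots,\beta_s)
\]
for some dual strings $(\alpha_1,\ldots,\alpha_r)$ and $(\beta_1,\ldots,\beta_s)$. In this case
$L(p,q)$ is rational homology cobordant to $L(n,1)$, where $L(1,1)=S^3$.
\end{lem}

\begin{proof}
Write $[\alpha_1,\ldots,\alpha_r]=m/j$, $[\beta_1,\ldots,\beta_s]=m/(m-j)$ and
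$[\alpha_r,\ldots,\alpha_1]=m/k$. Expanding determinants along the row of $n+1$, we find that the
displayed string has
\begin{align*}
p&=(n+1)m^2-jm-m(m-j)=m^2n,\\
q&=(n+1)km-(jk-1)-k(m-j)=mnk+1.
\end{align*}
Since $m/k>1$ is arbitrary, the first assertion follows.

By slam--dunks, $L(p,q)$ is surgery on an unknot and two of its meridians, with coefficients
$-(n+1)$, $-m/j$ and $-m/(m-j)$. A Rolfsen twist changes these to $-n$, $-m/j$ and $m/j$. So
$L(p,q)$ is obtained from the circle bundle $L(n,1)$ by surgeries with coefficients $\mp m/j$ on
two fibres. Let $V$ be the solid torus obtained by $-m/j$ surgery on the core of
$D^2\times S^1$. Then $\del(V\times[0,1])=V\cup-V$ is obtained from $S^2\times S^1$ by the same
two surgeries. Glue $V\times[0,1]$ to $L(n,1)\times[0,1]$ by identifying, fibre to fibre, a
neighbourhood $\nu$ of a regular fibre in its boundary with a neighbourhood of a fibre in
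$L(n,1)\times\{1\}$. The result is a cobordism $Z$ from $L(n,1)$ to $L(p,q)$. A regular fibre
represents $m$ times a generator of $H_1(V;\Z)$, hence
$H_*(Z,L(n,1);\Q)\cong H_*(V\times[0,1],\nu;\Q)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:first}]
A manifold of type (2) bounds the product of a punctured lens space with an interval.
Lemma~\ref{l:F} reduces (3)--(5) to (2), because $L(2,1)=-L(2,1)$. It also covers the fractions
in $\FF_1$, and therefore those in $\FF_4$, since $L(4,1)=-L(4,3)$ and $4/3\in\FF_1$. This settles
type (a) in (1). The lens spaces of types (b) and (c) bound rational balls by the constructive
implication $(3)\Rightarrow(1)$ of~\cite[Theorem~1.2]{Li1}. Alternatively, they arise by integral
surgery on explicit knots in $S^1\times S^2$~\cite[\S1.1]{BBL}.
\end{proof}

\section{Algebraic interlude: minimal sets}\label{s:alg}

Give $\Z^N$ its standard positive definite product, and call $|v|^2=v\cdot v$ the {\bf norm} of
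$v$. A {\bf coordinate} is a vector of norm $1$, considered up to sign. We say that $v$
{\bf meets} $w$ if $v\cdot w\neq0$. Spans are taken over $\Q$.

A {\bf chain} is a sequence of nonzero vectors $v_1,\ldots,v_k\in\Z^N$ with
$|v_i\cdot v_{i+1}|=1$ and $v_i\cdot v_j=0$ for $|i-j|>1$. We require all the norms
$a_i=|v_i|^2$ to be at least $2$, unless $k=1$. The string of the chain is $(a_1,\ldots,a_k)$, its
{\bf ends} are $v_1$ and $v_k$, and consecutive vectors are {\bf neighbours}. By Cramer's rule:
\begin{itemize}
\item[(P)] If $|v\cdot v_1|=1$ and $v\cdot v_i=0$ for $i>1$, then the orthogonal projection of $v$
to the span of the chain has norm $1/[a_1,\ldots,a_k]$. This number lies strictly between $0$ and
$1$ when $a_1\geq2$.
\end{itemize}
A {\bf linear set} $S$ is a union of mutually orthogonal chains, its {\bf components}. Let $c(S)$
be their number, call $S$ {\bf connected} if $c(S)=1$, and put
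\[
I(S):=\sum_{v\in S}(|v|^2-3).
\]
Subsets of linear sets are linear, and we change the signs of vectors freely. The Gram
determinant of $S$ is positive, so $S$ is linearly independent and meets at least $|S|$ coordinates.

\begin{defn}
A linear set $S$ is {\bf closed} if it meets only $|S|$ coordinates, that is, if its span is a
coordinate subspace. It is {\bf minimal} if it is closed and nonempty, and has no other closed
nonempty subset.
\end{defn}

If $S$ is closed and $T\subset S$ is a closed union of components, then $S\setminus T$ is closed,
because it spans the orthogonal complement of $T$ in the span of $S$.

The {\bf weight} of a coordinate $e$ in $S$ is $\wt(e):=\sum_{v\in S}(e\cdot v)^2$. For $S$ closed,
summing over the coordinates it meets gives
\begin{equation}\label{e:weights}
I(S)=\sum_e(\wt(e)-3).
\end{equation}
If $S$ is minimal and $|S|\geq2$, then all its vectors have norm at least $2$. Moreover each of its
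coordinates meets at least two vectors, since if $e$ met only $v$ then $S\setminus\{v\}$ would be
closed. So if in addition $I(S)<0$, some coordinate has weight $2$.

\begin{defn}
A {\bf dual pair} is a linear set with two components $B=(b_1,\ldots,b_k)$ and
$C=(c_1,\ldots,c_l)$, whose span contains a coordinate $f$ of weight $2$ meeting $b_1$ and $c_1$.
\end{defn}

\begin{lem}\label{l:dual}
A dual pair is closed, its two strings are dual, and $I(B\cup C)=-2$. It has a second coordinate
$f'$ of weight $2$, which meets $b_k$ and $c_l$. Each of its other coordinates has weight $3$, and
meets two neighbours in one chain and a vector of norm at least $3$ in the other.
\end{lem}

\begin{proof}
The norms of the projections of $f$ to the spans of $B$ and $C$ add up to $1$. By (P) the strings
are dual, and $I(B\cup C)=-2$ by~\eqref{e:sum}. For the rest we use induction on $k+l$. If both
strings are $(2)$, then $b_1=f+f'$ and $c_1=f-f'$ up to signs. Otherwise, by~\eqref{e:move}, we
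may assume that $k\geq2$, $b_1=f+g$ for a coordinate $g$, and $c_1=f+c_1'$ with $|c_1'|^2\geq2$.
The orthogonal chains $(b_2,\ldots,b_k)$ and $(c_1',c_2,\ldots,c_l)$ span the orthogonal complement
of $f$ in the span of $B\cup C$. This contains $g$, which meets only $b_2$ and $c_1'$ among them,
with products $\pm1$. So they form a dual pair, to which induction applies. Restoring $b_1$ and
$c_1$ adds the coordinate $f$ and makes $g$ meet $b_1$, $b_2$, $c_1$. The other coordinates are
unaffected.
\end{proof}

\begin{lem}\label{l:closed}
Let $T$ be a minimal subset of a linear set $S$. Then either
\begin{enumerate}
\item[(i)] $T$ is a union of components of $S$, or
\item[(ii)] $T=B\cup C$ is a dual pair and $(b_k,\ldots,b_1,v,c_1,\ldots,c_l)$ is a component of
$S$, where $v=f+\bar v$ and $\bar v$ is orthogonal to $T$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, some $v\in S\setminus T$ has a neighbour in $T$. The projection $f$ of $v$ to the
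span of $T$ is an integer vector, because $T$ is closed. The neighbours of $v$ in $T$ are ends of
distinct components of $T$, so by (P) the integer $|f|^2$ is a sum of one or two numbers in
$(0,1)$. Hence $|f|^2=1$, and $v$ has neighbours in two components $B$, $C$ of $T$. These form a
dual pair with coordinate $f$. By Lemma~\ref{l:dual} and minimality, $T=B\cup C$. Any other vector
of $S\setminus T$ with a neighbour in $T$ would likewise join $B$ to $C$, creating a cycle. So
(ii) holds.
\end{proof}

Now let $S$ be minimal with $|S|\geq2$, and let $e$ be a coordinate of weight $2$. Up to signs,
the vectors meeting $e$ are
\[
u=e+u'\quad\text{and}\quad t=e+t',\qquad e\cdot u'=e\cdot t'=0.
\]
We claim that $u\cdot t\neq1$. Otherwise $u'\cdot t'=0$, and replacing $u,t$ by $u',t'$ cuts a
chain into two orthogonal pieces, lowering the norm of one end of each by $1$. Such a change turns
a Gram determinant $p$ into $p-q>0$. We would thus have $|S|$ independent vectors in $|S|-1$
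coordinates. Hence $u\cdot t\in\{0,-1\}$, and
\begin{equation}\label{e:u}
|u'\cdot t'|=|u\cdot t|+1,\qquad u'\cdot w=u\cdot w\quad\text{for }w\in S\setminus\{u,t\}.
\end{equation}
If $u$ and $t$ both have norm $2$, this gives $t'=-u'$, so $S=\{u,t\}$ is a dual pair. If
$|t|^2\geq3$ we form the {\bf contraction}
\[
S':=(S\setminus\{u,t\})\cup\{t'\}.
\]
This is a closed linear set. It is obtained from $S$ by deleting $u$ and lowering the norm of $t$
by $1$, and we let $t'$ stand for $t$ when we speak of neighbours of $u$. Clearly
\begin{equation}\label{e:I}
I(S')=I(S)+2-|u|^2.
\end{equation}

\begin{lem}\label{l:contr}
One of the following holds.
\begin{enumerate}
\item[(A)] $S'$ is minimal.
\item[(B)] $S'$ has a component $T\cup\{v\}$ as in Lemma~\ref{l:closed}(ii), with $T$ minimal and
$t'\in T$. The set
\[
U:=\big(S'\setminus(T\cup\{v\})\big)\cup\{\bar v\}
\]
is minimal and has $\{\bar v\}$ as a component. Moreover $u'=x+z$, where $x$ and $z$ are nonzero
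integer vectors in the spans of $T$ and $U$ respectively, and
\begin{equation}\label{e:IU}
I(S)=I(U)+|x|^2+|z|^2-2.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Every nonempty closed subset of $S'$ contains $t'$, since otherwise it would be a proper closed
subset of $S$. Suppose that (A) fails, and let $T\subsetneq S'$ be minimal. Then $t'\in T$, so
$S'\setminus T$ is not closed and $T$ is not a union of components. Thus Lemma~\ref{l:closed}(ii)
applies.

The set $U$ is linear, has $\{\bar v\}$ as a component, and is closed because it spans the
orthogonal complement of $T$ in the span of $S'$. Every nonempty closed subset of $U$ contains
$\bar v$, again by the minimality of $S$. As $\bar v$ has no neighbours, Lemma~\ref{l:closed}
shows that a minimal subset of $U$ is a union of components. Its complement in $U$ is closed and
misses $\bar v$, so it is empty. Hence $U$ is minimal.

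We have $x\neq0$ because $u'\cdot t'\neq0$. If $z=0$, then $(T\setminus\{t'\})\cup\{t,u\}$ is a
closed subset of $S$ missing $v$, which is impossible. Finally,
$I(S')=I(T)+I(U)+1=I(U)-1$, and~\eqref{e:I} gives~\eqref{e:IU}.
\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{p:key}
If $S$ is minimal then $I(S)\geq-2$. If equality holds, $S$ is connected or is a dual pair.
\end{prop}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being clear. Suppose that $|S|\geq2$ and
$I(S)\leq-2$, and choose a coordinate $e$ of weight $2$. If both vectors meeting $e$ have norm
$2$, then $S$ is a dual pair and we are done. So we may assume $|t|^2\geq3$ and contract.

{\em First case: (A) holds.} By induction and~\eqref{e:I} we have $|u|^2=2$ and
$I(S)=I(S')=-2$, and $S'$ is connected or a dual pair. Also $|S'|\geq2$, since $|t'|^2\geq 2$.
The coordinate $u'$ therefore meets some $w\neq t'$ in $S'$, and $w$ is a neighbour of $u$
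by~\eqref{e:u}. If $S'$ is connected, or if $u$ has two neighbours, then $S$ is connected.
Otherwise $S'$ is a dual pair and $w$ is the only neighbour of $u$. By~\eqref{e:u}, the coordinate
$u'$ has weight $2$ in $S'$, so $w$ and $t'$ are ends of different chains by Lemma~\ref{l:dual}.
Then $u$ and $t$ are ends of the two chains of $S$, and $e$ exhibits $S$ as a dual pair.

{\em Second case: (B) holds.} By induction and~\eqref{e:IU} we have $I(S)=I(U)=-2$, and $x$, $z$
are coordinates. Since $x$ meets at least two vectors of $T$, \eqref{e:u} shows that $u$ has a
neighbour in $T$. If $U=\{\bar v\}$, then $S$ is connected. Otherwise, by induction, $U$ is a dual
pair consisting of $\{\bar v\}$ and a chain $D$. Since $z$ meets at least two vectors of $U$, the
vector $u$ also has a neighbour in $D$, and again $S$ is connected.
\end{proof}

\section{Connected minimal sets}\label{s:conn}

This section identifies the single lens spaces in Theorem~\ref{t:main}(1).

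\begin{prop}\label{p:conn}
Let $S=(v_1,\ldots,v_n)$, $n\geq2$, be a connected minimal set with $I(S)<0$. Then its string is
the string of a fraction in $\RR$.
\end{prop}

Throughout the section $S$ is as in this statement. A {\bf marked pair} is a pair of vectors of
$S$ meeting the same coordinate of weight $2$. As $S$ is not a dual pair, at least one of the two
has norm $\geq3$. The marked pair, or its coordinate, is {\bf removable} if it consists of an end
$u$ of norm $2$ and a vector $t$ which is not a neighbour of $u$.

Contract a removable pair. Case (B) requires $|u|^2\geq3$, so $S'$ is minimal. It is connected,
$|S'|\geq2$ and $I(S')=I(S)$. If $w$ is the neighbour of $u$, then by~\eqref{e:u} the coordinate
$u'$ has weight $3$ in $S$ and marks the pair $\{w,t'\}$ in $S'$. So the string and marked pairs
of $S$ arise from those of $S'$ by an {\bf expansion}:
\begin{quote}
Take a marked pair containing an end $w$. Append a new entry $2$ beyond $w$, add $1$ to the other
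member of the pair, and replace $w$ in this pair by the new end. Keep the other marked pairs.
\end{quote}
Call $S$ a {\bf core} if it has no removable pair. Every $S$ arises from a core by expansions, so
our task is to list the cores. The first step is a count of weights in the spirit
of~\cite[\S4]{Li1}.

\begin{lem}\label{l:big}
A core has a marked pair in which both vectors have norm at least $3$.
\end{lem}

\begin{proof}
Suppose not. Then each coordinate $e$ of weight $2$ meets a vector $u_e=e+g_e$ of norm $2$, and
one more vector $t_e$. We apply~\eqref{e:u}. If $t_e$ is a neighbour of $u_e$, then
$\wt(g_e)\geq5$. If not, then $u_e$ is not an end, and $g_e$ has weight $4$: it meets $u_e$, both
neighbours of $u_e$, and $t_e$.

If $e\neq e'$ and $g_e=\pm g_{e'}$, then $u_e$ and $u_{e'}$ are neighbours. So a given coordinate
is $g_e$ for at most two $e$. Since $I(S)<0$, \eqref{e:weights} shows that some coordinate $g$ of
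weight $4$ is $g_e$ for two coordinates $e,e'$. Say $u_e=v_i$ and $u_{e'}=v_{i+1}$. Then $g$ meets
$v_{i-1},\ldots,v_{i+2}$, so $t_e=v_{i+2}$ and $t_{e'}=v_{i-1}$.

Delete $v_i$ and $v_{i+1}$, and erase the coordinates $e,e'$ from $v_{i+2},v_{i-1}$. This leaves
two orthogonal chains with $n-2$ vectors in $n-2$ coordinates, and $g$ exhibits them as a dual
pair. The second coordinate of weight $2$ of this dual pair marks $\{v_1,v_n\}$ in $S$. By our
assumption one of these two ends has norm $2$, so the pair is removable, a contradiction.
\end{proof}

\begin{lem}\label{l:cores}
Up to reversal, the string of a core and the positions of its marked pairs appear in the
following list, where $r\geq0$.
\[
\begin{array}{lll}
\textup{(I)} & (3,2,2,3) & \{1,3\},\ \{2,4\},\ \{1,4\}\\
\textup{(II)} & (r+2,2,3,2^{[r]},4) & \{2,n\},\ \{3,n\}\\
\textup{(III)} & (r+3,2,3,3,2^{[r]},3) & \{2,4\},\ \{3,n\}
\end{array}
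\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:big} we can contract a marked pair with $|u|^2\geq|t|^2\geq3$. If the norms are
equal, we choose $u$ not to be an end whenever possible. In each case below, the marked pairs are
read off from Lemma~\ref{l:dual} and the expression found for $u$.

{\em First case: (A) holds.} Proposition~\ref{p:key} and~\eqref{e:I} give $|u|^2=|t|^2=3$,
$I(S)=-1$ and $I(S')=-2$.

Suppose that $u=v_1$ and $t=v_n$ are the two ends. Then $n\geq3$ and $|u'\cdot t'|=1$. The $n$
vectors $u',v_2,\ldots,v_{n-1},t'$ lie in $n-1$ coordinates, so they satisfy a linear relation,
with coefficients $y_i$ say. Taking its norm gives
\[
0=\sum_{i\in\Z/n}(y_i\pm y_{i+1})^2+\sum_{1<i<n}(|v_i|^2-2)\,y_i^2 .
\]
Hence no $y_i$ vanishes, and $|v_i|^2=2$ for $1<i<n$. As $I(S)=-1$, the string is $(3,2,3)$, of
determinant $12$. But the Gram determinant of a closed set is a square.

So $u$ is not an end. By Proposition~\ref{p:key}, $S'=B\cup C$ is a dual pair, and $u$ has a
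neighbour at an end of each chain. By~\eqref{e:u}, $\sum_{w\in S'}|u'\cdot w|=3$. Since this is
odd, $u'=\pm f\pm g$ where $f$ has weight $2$ and $g$ has weight $3$ in $S'$. By
Lemma~\ref{l:dual} we may assume that $f$ meets $b_1,c_1$, and that $g$ meets $b_i,b_{i+1},c_j$
with $|c_j|^2\geq3$. The sum is $3$ rather than $5$, so the contributions of $f$ and $g$ cancel at
one vector. This vector is not $c_1$, because $u'$ meets $C$. So it is $b_1$.

Now $b_2$ is the only vector of $B$ meeting $u'$, and $|u'\cdot b_2|=1$. Hence $b_2$ is a
neighbour of $u$, so $k=2$, and $b_2\neq t'$ by~\eqref{e:u}. Thus $t'\in\{c_1,c_j\}$, and
$|t'|^2=2$ forces $t'=c_1\neq c_j$. Then $c_j$ is the other neighbour of $u$, so $j=l\geq2$. By
duality the strings of $B$ and $C$ are $(l+1,2)$ and $(2^{[l-1]},3)$. Therefore
$S=(b_1,b_2,u,c_l,\ldots,c_2,t)$ is of type (III).

{\em Second case: (B) holds.} Since $S$ is connected, $u$ has a neighbour at an end of
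$T\cup\{v\}$, say $c_l$. Also $U=\{\bar v\}\cup D$, where $D$ is empty or is a chain with an end
next to $u$. Proposition~\ref{p:key} and~\eqref{e:IU} give $|x|^2\leq2$. From
$0=u\cdot v=x\cdot f+z\cdot\bar v$ we get $|z\cdot\bar v|=|x\cdot f|\leq1$. By (P), the projection
of $z$ to the span of $D$ has norm less than $1$. As $z$ is a nonzero integer vector, it follows
that $|z|^2=1$ and $|z\cdot\bar v|=|x\cdot f|=1$.

If $D\neq\emptyset$, then $z$ exhibits $U$ as a dual pair. So all vectors of $D$ have norm $2$,
and the second coordinate of weight $2$ of $U$ is removable in $S$. Hence $D=\emptyset$,
$\bar v=\pm z$, $|v|^2=2$, and $u$ is an end. By~\eqref{e:u}, the vectors of $T$ meeting $x$ are
$c_l$ and $t'$, which may coincide, and $\sum_{w\in T}|x\cdot w|=2$.

Suppose that $x=\pm f$. Then $l=1$ and $t'=b_1$, and all vectors of $B$ have norm $2$. If
$k\geq2$, the coordinate $f'$ is removable in $S$. So $k=1$, and $S=(t,v,c_1,u)$ is of type (I).

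Otherwise $x=\pm f\pm g$, where $g$ has even weight in $T$ because $\sum_{w\in T}|x\cdot w|$ is
even. So $g=f'$. If a chain of $T$ has more than one vector, then $x$ meets both its ends, which
must be $c_l$ and $t'$. Thus $k=1$, and $t'=c_1$ if $l>1$. If $l=1$, then $x$ is $\pm b_1$ or
$\pm c_1$ and meets only one vector of $T$, so again $t'=c_1$. The strings of $B$ and $C$ are
$(l+1)$ and $(2^{[l]})$, and $S=(b_1,v,t,c_2,\ldots,c_l,u)$ is of type (II).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:conn}]
We expand the cores. After a marked pair has been used at one end, no other marked pair contains
that end. So all the expansions at a given end use the same pair.

Suppose first that the core is (I) and that only the pair $\{1,4\}$ is used. The dual of
$(3,2,2,3)$ is $(2,5,2)$. By~\eqref{e:move}, each expansion changes the dual string by adding $1$
at one end and appending a $2$ at the other. By~\eqref{e:move} again, this preserves the form
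described in Lemma~\ref{l:F}. Hence $p/(p-q)\in\FF_4$, and $p/q\in\RR$.

Up to reversal, the remaining choices give the strings in the table below, with $r,s\geq0$. The
first two rows come from (I), using $\{1,3\}$ on the left and $\{2,4\}$ or $\{1,4\}$ on the right.
The next two come from (II), and the last from (III).
\[
\begin{array}{l|c|l|l}
\text{string of }p/q & d & m\text{ defined by} & p=m^2\text{ and}\\ \hline
(2^{[r]},3,s+2,r+2,3,2^{[s]}) & 2s+3 & 2m+1=(2r+3)d & p-q=d(m-1)\\
(2^{[r]},s+3,2,r+2,3,2^{[s]}) & 2s+3 & m-1=(r+1)d & p-q=d(m-1)\\
(r+2,s+2,3,2^{[r]},4,2^{[s]}) & 2s+3 & m+1=(r+2)d & q=d(m+1)\\
(r+2,2,s+3,2^{[r]},4,2^{[s]}) & 2s+3 & 2m-1=(2r+3)d & q=d(m+1)\\
(r+3,2,s+3,3,2^{[r]},3,2^{[s]}) & 2r+5 & m+1=(s+2)d & p-q'=d(m+1)
\end{array}
\]
The last column is computed from the recursion $\Delta_i=a_i\Delta_{i-1}-\Delta_{i-2}$ for
tridiagonal determinants, in which a run of $2$'s produces an arithmetic progression. Every row is
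of type (b) or (c).
\end{proof}

\section{Proof of Theorem~\ref{t:main}: second half}\label{s:second}

We first treat sums from which the families $\RR$ and $\FF_n$ are absent.

\begin{prop}\label{p:reduced}
Let $Y$ be a connected sum of $h\geq1$ lens spaces which smoothly bounds a rational homology ball
$W$. Suppose that no summand is $\pm L(p,q)$ with $p/q\in\RR\cup\bigcup_n\FF_n$. Then $Y$ has two
summands $L$ and $-L$.
\end{prop}

\begin{proof}
The lens space $L(p,q)$ bounds the negative definite linear plumbing whose weights are the
negatives of the entries of the string of $p/q$. Let $P$ be the boundary connected sum of these
plumbings over the summands of $Y$, and let $N=b_2(P)$. The closed manifold $P\cup(-W)$ is negative
definite with $b_2=N$. By Donaldson's theorem, after changing the sign of the form, the spheres of
$P$ give a linear set $S\subset\Z^N$ with $|S|=N$. So $S$ is closed, and its components have the
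strings of the $h$ summands. In the same way $-Y$ gives a set $S^*$, and $I(S)+I(S^*)=-2h$
by~\eqref{e:sum}. Reversing the orientation of $Y$ if necessary, we may assume $I(S)+c(S)\leq0$.

A component as in Lemma~\ref{l:closed}(ii) would give a fraction in some $\FF_n$, by
Lemmas~\ref{l:dual} and~\ref{l:F}. So every minimal subset of $S$ is a union of components, and
its complement is closed. Repeating this, we partition $S$ into minimal sets which are unions of
components. One of them, say $T$, has $I(T)+c(T)\leq0$. We have $|T|\geq2$, since a single closed
vector of norm at least $2$ has norm at least $4$. If $T$ were connected,
Proposition~\ref{p:conn} would give a summand with fraction in $\RR$. Hence $c(T)\geq2$ and
$I(T)\leq-2$. By Proposition~\ref{p:key}, $T$ is a dual pair, so its strings are dual.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Let $Y$ be a nonempty connected sum of lens spaces which bounds a rational homology ball. It is
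enough to find one or two summands forming, up to orientation, a manifold of the list (1)--(5).
Indeed, that manifold is trivial in the rational homology cobordism group by
Proposition~\ref{p:first}. So the sum of the remaining lens spaces bounds as well, and we conclude
by induction.

We may thus assume that no summand has its fraction in $\RR$. Replace each summand $\pm L(p,q)$
with $p/q\in\FF_n$ by $\pm L(n,1)$. Here $n\neq1,4$, because $\FF_1\cup\FF_4\subset\RR$. By
Lemma~\ref{l:F} the new sum $Y'$ still bounds.

The new summands satisfy the hypothesis of Proposition~\ref{p:reduced}. Their strings $(n)$ and
$(2^{[n-1]})$ have no interior entry greater than $2$, so by Lemma~\ref{l:F} their fractions lie
in no $\FF_j$ with $j\geq2$. They do not lie in $\RR\supset\FF_1$ either: a number of type (a)
equals $1$ or $m^2-1$ only if $m=2$, while in types (b) and (c) this would force $d=m\mp1$, which
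violates the divisibility condition.

So $Y'$ has two summands $L$ and $-L$. If neither is new, they form a manifold of type (2) in $Y$.
If exactly one is new, they come from a manifold of type (4), up to orientation. If both are new,
they come from $\epsilon_1L(p_1,q_1)$ and $\epsilon_2L(p_2,q_2)$, with $\epsilon_i=\pm1$ and both
fractions in $\FF_n$ for $n=|H_1(L;\Z)|$. When $\epsilon_1=-\epsilon_2$ this is type (5). When
$\epsilon_1=\epsilon_2$ we have $L(n,1)=-L(n,1)$, so $n=2$ and we obtain type (3), up to
orientation.
\end{proof}

\end{document}
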